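\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ell}{\mathcal{E}_\rho}
\newcommand{\G}{\mathcal{G}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}{\mathbf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Elliptic random matrices under optimal moment conditions]{Linear eigenvalue statistics of elliptic random matrices under optimal moment conditions}
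\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for linear eigenvalue statistics of real and complex elliptic random matrices, assuming only that the entries and the product of two mirrored entries have finite variance. The conditions on the diagonal and on this product are necessary. The test functions need only have a H\"older continuous gradient and be harmonic inside the limiting ellipse. We also identify the limiting mean and, for bounded test functions, prove convergence of all moments. The main step is the convergence of the normalized characteristic polynomial outside the ellipse, which confirms a conjecture of Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada in the form given by Fran\c{c}ois and Garc\'{\i}a-Zelada.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mat M$ be an $N\times N$ matrix with eigenvalues $\lambda_1,\dots,\lambda_N$. The \emph{linear eigenvalue statistic} associated with a test function $f$ is
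$$ \tr f(\mat M):=\sum_{i=1}^N f(\lambda_i). $$
For many random matrix ensembles this sum has Gaussian fluctuations of order one. In this paper we determine the moments that such a theorem requires for elliptic random matrices, a family introduced by Girko \cite{G} which contains both Wigner matrices and matrices with independent and identically distributed (iid) entries.

\subsection{Classical ensembles}
For Wigner matrices, Shcherbina \cite{S} proved the central limit theorem with four moments off the diagonal and two on the diagonal, for test functions in the Sobolev space $H^{3/2+\eps}$. Rougher test functions are treated in \cite{SW,LS} under stronger hypotheses on the entries.

For iid matrices, Rider and Silverstein \cite{RS} handled analytic test functions and complex entries with a bounded density and moments of every order. Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG} showed that two moments are enough for analytic test functions. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2} removed analyticity, allowing test functions in $H^{2+\eps}$ when all moments are finite.

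\subsection{Elliptic random matrices}

\begin{definition}[Elliptic random matrix]
Let $(\xi_1,\xi_2)$ be a random vector in $\C^2$ and $\zeta$ a complex random variable. The matrix $\mat Y_N=(y_{ij})_{i,j=1}^N$ is an \emph{elliptic random matrix} with atom variables $(\xi_1,\xi_2),\zeta$ if
\begin{itemize}
\item each pair $(y_{ij},y_{ji})$ with $i<j$ has the law of $(\xi_1,\xi_2)$;
\item each $y_{ii}$ has the law of $\zeta$;
\item these pairs and diagonal entries are jointly independent.
\end{itemize}
We write $\mat X_N:=N^{-1/2}\mat Y_N$.
\end{definition}

Suppose that $\xi_1,\xi_2$ have mean zero and unit variance, and put $\rho:=\E[\xi_1\xi_2]$, so that $|\rho|\le1$. Let $\D$ be the open unit disk. Define
$$ \Ell:=\{\bar w+\rho w:|w|\le1\}, $$
and let $\mu_\rho$ be the law of $\bar w+\rho w$ when $w$ is uniform on $\D$. If $|\rho|<1$, then $\Ell$ is a closed ellipse and $\mu_\rho$ is the uniform measure on it. If $|\rho|=1$, then $\Ell$ is a segment and $\mu_\rho$ is a semicircle law. The elliptic law identifies $\mu_\rho$ as the limiting eigenvalue distribution of $\mat X_N$; see \cite{NO} for precise hypotheses. The fluctuations were studied by O'Rourke and Renfrew.

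\begin{theorem}[O'Rourke--Renfrew \cite{OR}] \label{thm:OR}
Let the atom variables be real and centered, with $\E\xi_1^2=\E\xi_2^2=1$ and
$$ \E|\xi_1|^{6+\tau}+\E|\xi_2|^{6+\tau}+\E|\zeta|^{4+\tau}<\infty $$
for some $\tau>0$. Let $f_1,\dots,f_m$ be bounded, and analytic in a neighborhood of $\Ell$, where they satisfy $f_j(z)+f_j(\bar z)\in\R$. Then $(\tr f_j(\mat X_N)-\E\tr f_j(\mat X_N))_{j=1}^m$ converges in distribution to a centered Gaussian vector with an explicit covariance.
\end{theorem}

For monomial test functions, a version with exploding moments appears in \cite{JR}.

\subsection{The optimal moment condition}
Wigner matrices need four moments, whereas iid matrices need only two. Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite[Section 1.1.5]{BCG} predicted that the interpolating condition is $\E|\xi_1\xi_2|^2<\infty$. Fran\c{c}ois and Garc\'{\i}a-Zelada \cite[Section 1.3.2]{FG} made this into a precise conjecture on the limit of the characteristic polynomial outside $\Ell$. They proved it for the complex Gaussian elliptic ensemble, and observed that their proof extends to entries which have all moments finite and match that ensemble to fourth order. To our knowledge the general case has remained open.

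\section{New results}

We shall prove this conjecture and use it to strengthen Theorem \ref{thm:OR} with respect to both the entries and the test functions.

\begin{definition}[Condition {\bf C1}]
The atom variables satisfy condition {\bf C1} if
\begin{enumerate}[(i)]
\item $\E\xi_1=\E\xi_2=0$ and $\E|\xi_1|^2=\E|\xi_2|^2=1$,
\item $\E\zeta=0$ and $\E|\zeta|^2<\infty$,
\item $\E|\xi_1\xi_2|^2<\infty$.
\end{enumerate}
In this case we set $\rho:=\E[\xi_1\xi_2]$ and $\chi:=\xi_1\xi_2-\rho$.
\end{definition}

\begin{definition}[Admissible test function]
A Borel function $f:\C\to\C$ is \emph{admissible} if it is of class $C^{1,\alpha}$ in a neighborhood of $\Ell$ for some $\alpha\in(0,1)$, and harmonic in the interior of $\Ell$. The second requirement is void when $|\rho|=1$.
\end{definition}

We next describe the limit. For $k\ge3$, let $\pi$ be a uniformly random $k$-cycle on $\{1,\dots,k\}$, let $A$ be the number of $i$ with $\pi(i)>i$, and put $\langle u,v\rangle_k:=\E[u^Av^{k-A}]$. Note that $\langle u,u\rangle_k=u^k$. Let $Z_1,Z_2,\dots$ be independent centered Gaussian vectors in $\C=\R^2$, where $Z_1$ has the covariance matrix of $\zeta$, $Z_2$ has that of $\chi$, and, for $k\ge3$,
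\begin{equation} \label{eq:Z}
 \E Z_k^2=\rho^k+\langle\E\xi_1^2,\E\xi_2^2\rangle_k,\qquad
 \E|Z_k|^2=1+\langle\E[\xi_1\bar\xi_2],\E[\bar\xi_1\xi_2]\rangle_k .
\end{equation}
Their existence follows from Lemma \ref{lemma:cov}. Define
$$ U_k:=\sqrt k\,Z_k+b_k,\qquad\text{where}\quad b_{2j-1}:=0,\quad b_{2j}:=\E Z_j^2-\rho^j . $$
The sequences $\E|Z_k|^2$ and $b_k$ are bounded, so
\begin{equation} \label{eq:L2}
 \E\Big|\sum_{k\ge1}c_kU_k\Big|^2\le C\sum_{k\ge1}k^2|c_k|^2 .
\end{equation}

The function
$$ \phi(s):=\frac1s+\rho s $$
maps $\D\setminus\{0\}$ conformally onto $\C\setminus\Ell$, and the unit circle onto $\partial\Ell$. For admissible $f$, with $\partial:=\frac12(\partial_x-i\partial_y)$, set
\begin{align*}
 a_k(f)&:=-\frac1{2\pi ik}\oint_{|s|=1}s^k\,(\partial f)(\phi(s))\,\phi'(s)\,ds,\\
 \G(f)&:=\sum_{k\ge1}\Big(a_k(f)U_k+\overline{a_k(\bar f)\,U_k}\Big).
\end{align*}
By Bessel's inequality and \eqref{eq:L2}, the series converges in $L^2$ to a Gaussian variable. Finally, put
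$$ L_N(f):=\tr f(\mat X_N)-N\int f\,d\mu_\rho . $$

\begin{theorem}[Main result] \label{thm:main}
Let $\mat Y_N$ be an elliptic random matrix whose atom variables satisfy condition {\bf C1}, and let $f_1,\dots,f_m$ be admissible. Then, as $N\to\infty$,
$$ (L_N(f_j))_{j=1}^m\longrightarrow(\G(f_j))_{j=1}^m $$
in distribution. If the $f_j$ are bounded, then all joint moments converge as well. In particular, in that case $(\tr f_j(\mat X_N)-\E\tr f_j(\mat X_N))_{j=1}^m$ converges in distribution to $(\G(f_j)-\E\G(f_j))_{j=1}^m$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorem \ref{thm:OR}. If $f$ is analytic near $\Ell$, then $a_k(\bar f)=0$, and $a_k(f)=\frac1{2\pi i}\oint_{|s|=1}s^{k-1}f(\phi(s))\,ds$ is the $k$-th Faber coefficient of $f$. For real atom variables and real Faber coefficients, the covariance of $\G(f)$ and $\G(g)$ is
$$ \E\zeta^2\,a_1(f)a_1(g)+2\big(\E[\xi_1^2\xi_2^2]-\rho^2\big)a_2(f)a_2(g)+\sum_{k\ge3}k(1+\rho^k)a_k(f)a_k(g), $$
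which is the series expansion of the contour integral in \cite[Theorem 2.2]{OR}. The limiting mean, which is not computed there, is
$$ \E\G(f)=(\E\zeta^2-\rho)\,a_2(f)+\big(\E[\xi_1^2\xi_2^2]-2\rho^2\big)a_4(f)+\sum_{j\ge3}a_{2j}(f). $$
\end{remark}

\begin{remark}
If $\xi_1$ and $\xi_2$ are independent, then (iii) follows from (i), and only second moments are needed. If $\mat Y_N$ is a Wigner matrix, then (iii) is the fourth moment condition, and the theorem applies to every $f\in C^{1,\alpha}$. For $\alpha\le1/2$ this class is not contained in the one treated in \cite{S}.
\end{remark}

The next proposition, proved in Appendix \ref{sec:sharp}, shows that the moment conditions are necessary and that neither requirement on the test functions can simply be dropped.

\begin{proposition}[Sharpness] \label{prop:sharp}
\begin{enumerate}[(i)]
\item Assume only part (i) of condition {\bf C1}. If $\tr\mat X_N-c_N$ and $\tr\mat X_N^2-c_N'$ are tight for some constants $c_N,c_N'$, then $\E|\zeta|^2<\infty$ and $\E|\xi_1\xi_2|^2<\infty$.
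\item For every $q\in[2,4)$ there are a real random variable $\xi$, with mean zero, unit variance and $\E|\xi|^q<\infty$, and a function $f\in C_c^\infty(\C)$ with the following property. If the entries of $\mat Y_N$ are iid copies of $\xi$, then $\tr f(\mat X_N)-c_N$ is not tight for any constants $c_N$.
\item For the complex Ginibre ensemble there is a bounded Lipschitz function $f$ which vanishes on $\mathcal E_0$, but for which $L_N(f)$ does not tend to zero in probability.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (iii) concerns the explicit centering used in $L_N$; centering by the expectation may allow rougher functions. By part (ii), a theorem for all smooth test functions cannot hold with fewer than four moments. We do not prove such a theorem under stronger moment assumptions. In particular, Theorem \ref{thm:main} neither contains nor is contained in the results of \cite{CES1,CES2}.
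\end{remark}

We deduce Theorem \ref{thm:main} from a result on the normalized characteristic polynomial of \cite{FG},
$$ D_N(s):=e^{-N\rho s^2/2}\det\big((1+\rho s^2)\mat I-s\mat X_N\big),\qquad s\in\D . $$
The zeros of $D_N$ in $\D$ correspond under $\phi$, with multiplicity, to the eigenvalues of $\mat X_N$ outside $\Ell$. Let $H(\D)$ be the space of analytic functions on $\D$ with the topology of locally uniform convergence.

\begin{theorem} \label{thm:char}
Assume condition {\bf C1}, and put $\kappa:=\max\{2,\E|\zeta|^2,\E|\chi|^2\}$.
\begin{enumerate}[(i)]
\item For all $N\ge1$ and $s\in\D$, $\ \E|D_N(s)|^2\le e\,(1-|s|^2)^{-\kappa-1}$.
\item $D_N$ converges in distribution in $H(\D)$ to
$$ D(s):=\exp\Big(-\sum_{k\ge1}\frac{U_k}{k}s^k\Big). $$
\item For every $\delta>0$, with probability tending to one, all eigenvalues of $\mat X_N$ lie within distance $\delta$ of $\Ell$.
\end{enumerate}
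\end{theorem}

\begin{remark}
Suppose that $(\xi_1,\xi_2)$ is exchangeable, and put $\tau:=\E\xi_1^2$. Then
$$ D(s)=\sqrt{1-\tau s^2}\,\exp\Big(-\frac{\E\zeta^2-\rho-\tau}{2}s^2-\frac{\E\chi^2-\rho^2-\tau^2}{4}s^4-\sum_{k\ge1}\frac{Z_k}{\sqrt k}s^k\Big), $$
which is the limit conjectured in \cite[Section 1.3.2]{FG}. For real entries with four moments, (iii) was proved in \cite{ORlow}, in an almost sure form.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:char}]
By Theorem \ref{thm:char}(iii), we may set the test functions equal to zero outside a compact neighborhood of $\Ell$ without affecting convergence in distribution. The maps $L_N$ and $\G$ are linear. By the Cram\'er--Wold device, it is therefore enough to take one bounded, real, admissible $f$ and to show that $L_N(f)$ is bounded in every $L^p$ and converges in distribution to $\G(f)=2\Re\sum_ka_k(f)U_k$.

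\emph{Step 1: two potential-theoretic facts.} The odd moments of $\mu_\rho$ vanish, and $\int\lambda^{2n}d\mu_\rho=\frac1{n+1}\binom{2n}n\rho^n$. Hence the Cauchy transform $S(z):=\int(z-\lambda)^{-1}d\mu_\rho$ solves $\rho S^2-zS+1=0$, and $S(\phi(s))=s$. The function $\int\log(1+\rho s^2-s\lambda)\,d\mu_\rho(\lambda)$, normalized to vanish at $s=0$, thus has derivative $1/s+s\phi'(s)=\rho s$ in $\D$. It follows that
\begin{equation} \label{eq:potential}
 \log|D_N(s)|=L_N\big(\log|\phi(s)-\cdot\,|\big),\qquad 0<|s|<1 .
\end{equation}

Write $d(z):=\dist(z,\Ell)$. For $|t|=1$ we have $|\phi(s)-\phi(t)|=|t-s|\,|1-\rho st|/|s|$. Each of $|t-s|$ and $|1-\rho st|$ is at least $1-|s|$, and their sum is at least $|1-\rho s^2|=|s|^2|\phi'(s)|$. This gives the lower bound in
\begin{equation} \label{eq:dist}
 \frac{|s|}{2}(1-|s|)\,|\phi'(s)|\le d(\phi(s))\le\frac{2(1-|s|)}{|s|},
\end{equation}
and the choice $t=s/|s|$ gives the upper bound.

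\emph{Step 2: bounds from Jensen's formula.} For $0<r<1$, let
$$ J_N(r):=\frac1{2\pi}\int_{-\pi}^{\pi}\big|\log|D_N(re^{i\theta})|\big|\,d\theta . $$
Since $D_N(0)=1$, the mean of $\log|D_N|$ over a circle centered at $0$ is nonnegative. So $J_N(r)$ is at most twice the mean of $\log^+|D_N|$, and concavity of the logarithm gives
$$ e^{J_N(r)}\le1+\frac1{2\pi}\int_{-\pi}^\pi|D_N(re^{i\theta})|^2d\theta . $$
By Theorem \ref{thm:char}(i) and Markov's inequality, for every $p\ge1$,
\begin{equation} \label{eq:J}
 \|J_N(r)\|_p\le C_p\log\frac2{1-r}.
\end{equation}
For $0<\delta\le1/2$, let $n_N(\delta)$ count the zeros of $D_N$ in $|s|\le1-\delta$. Jensen's formula at radius $1-\delta/2$ shows that $\frac\delta2n_N(\delta)\le J_N(1-\delta/2)$. Hence
\begin{equation} \label{eq:n}
 \|n_N(\delta)\|_p\le C_p\,\delta^{-1}\log(1/\delta).
\end{equation}
By Theorem \ref{thm:char}(iii), $n_N(\delta)\to0$ in probability for fixed $\delta$. By \eqref{eq:n}, this convergence holds in every $L^p$.

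\emph{Step 3: smoothing $f$ outside the ellipse.} Whitney's extension construction \cite[Chapter VI, Section 2.3]{St}, which glues first-order Taylor polynomials of $f$ at points of $\Ell$, provides a real, compactly supported $\tilde f\in C^{1,\alpha}(\C)$ with the following properties:
\begin{itemize}
\item $\tilde f=f$ and $\nabla\tilde f=\nabla f$ on $\Ell$;
\item $\tilde f$ is smooth on $\C\setminus\Ell$, where $|\nabla^2\tilde f|\le Cd^{\alpha-1}$.
\end{itemize}
By Taylor's theorem, $|f-\tilde f|\le Cd^{1+\alpha}$ near $\Ell$. Since $f-\tilde f$ is bounded, \eqref{eq:dist} gives $|(f-\tilde f)(\phi(s))|\le C(1-|s|)^{1+\alpha}$ for all $0<|s|<1$. Therefore
$$ \|L_N(f-\tilde f)\|_p\le C\sum_{j\ge1}2^{-j(1+\alpha)}\|n_N(2^{-j})\|_p . $$
By \eqref{eq:n}, the $j$-th term is at most $C_p\,j\,2^{-j\alpha}$, and it tends to zero as $N\to\infty$. Thus $L_N(f-\tilde f)$ is bounded in every $L^p$ and tends to zero there. It remains to study $L_N(\tilde f)$.

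\emph{Step 4: an integral formula.} Apply Green's formula on $\phi(\{0<|s|<r\})$ and, if $|\rho|<1$, on $r\Ell$, and let $r\to1$. The boundary terms cancel because $\tilde f$ is $C^1$, and $\tilde f$ is harmonic in the interior of $\Ell$. So the distributional Laplacian of $\tilde f$ is the function $\mathbf 1_{\C\setminus\Ell}\Delta\tilde f$. This function has compact support and lies in $L^q$ for some $q>1$. Consequently, for every $\lambda\in\C$,
$$ \tilde f(\lambda)=\frac1{2\pi}\int_{\C\setminus\Ell}\Delta\tilde f(z)\log|z-\lambda|\,d^2z . $$
Let $g:=\tilde f\circ\phi$. It vanishes near $0$, is smooth in $\D$, and is $C^1$ up to the unit circle. Substituting $z=\phi(s)$ and using \eqref{eq:potential}, we obtain
\begin{equation} \label{eq:green}
 L_N(\tilde f)=\frac1{2\pi}\int_\D\Delta g(s)\log|D_N(s)|\,d^2s .
\end{equation}
By \eqref{eq:dist}, $|\Delta g|\le C|\phi'|^2(d\circ\phi)^{\alpha-1}\le C(1-|s|)^{\alpha-1}$ on the support of $g$. Let $I_N(r)$ be the contribution of $|s|\le r$ to \eqref{eq:green}. Then \eqref{eq:J} and Minkowski's inequality give
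\begin{equation} \label{eq:tail}
 \sup_N\|L_N(\tilde f)-I_N(r)\|_p\le C_p\int_r^1(1-t)^{\alpha-1}\log\frac2{1-t}\,dt .
\end{equation}
Taking $r=0$ shows that $L_N(\tilde f)$ is bounded in $L^p$. Moreover, the right side tends to zero as $r\to1$.

\emph{Step 5: identifying the limit.} Fix $r<1$. The map $u\mapsto\int_{|s|\le r}\Delta g\log|u|\,d^2s$ is continuous at every zero-free $u\in H(\D)$. By Theorem \ref{thm:char}(ii), $I_N(r)$ converges in distribution to
$$ -\Re\sum_{k\ge1}\frac{U_k}{2\pi k}\int_{|s|\le r}s^k\Delta g(s)\,d^2s=2\Re\sum_{k\ge1}a_k^{(r)}U_k, $$
where, by Stokes' theorem and the identity $\Delta=4\bar\partial\partial$,
$$ a_k^{(r)}=-\frac1{2\pi ik}\oint_{|s|=r}s^k\,\partial g(s)\,ds
 =-\frac{r^{k+1}}{2\pi k}\int_{-\pi}^\pi e^{i(k+1)\theta}\,(\partial g)(re^{i\theta})\,d\theta . $$
As $r\to1$, the function $(\partial g)(re^{i\theta})$ converges uniformly to $(\partial f)(\phi(e^{i\theta}))\phi'(e^{i\theta})$. Bessel's inequality then gives $\sum_kk^2|a_k^{(r)}-a_k(f)|^2\to0$. By \eqref{eq:L2}, $2\Re\sum_ka_k^{(r)}U_k\to\G(f)$ in $L^2$. In view of \eqref{eq:tail}, the standard approximation theorem \cite[Theorem 3.2]{B} completes the proof.
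\end{proof}

\subsection{Overview and organization}

We are left with Theorem \ref{thm:char}. In the iid case, the proof in \cite{BCG} rests on the orthogonality of principal minors. This orthogonality fails when $\rho\ne0$, because $y_{ij}y_{ji}$ is not centered. We restore it by centering these products and summing the resulting constants into Hermite polynomials. The outcome is an exact expansion of $D_N$ with orthogonal random coefficients, whose variances are finite under condition {\bf C1}.

Section \ref{sec:prelim} gives this expansion. Section \ref{sec:fdd} finds the joint limit of the coefficients, Section \ref{sec:tight} bounds the Hermite factors, and Section \ref{sec:conclusion} combines the two.

Several ingredients have precedents. The scheme of a second moment bound followed by convergence of coefficients, including truncation at a fixed level and the counting of cycles, comes from \cite{BCG}. Hermite polynomials and Mehler's formula are standard tools for the Gaussian elliptic ensemble \cite{ADM,FG,A}. The link between matchings and Hermite polynomials is classical \cite{GG}, and a cycle expansion resummed over matchings is used for Wigner matrices by Koehler and Leung \cite{KL}. Mohanty and Rajaraman \cite{MR} bound the number of outliers by combining Jensen's formula with a second moment, as in Step 2 above.

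\subsection{Notation}
We write $(N)_k:=N(N-1)\cdots(N-k+1)$ and $\|V\|_p:=(\E|V|^p)^{1/p}$. Constants $C$ may depend on the atom variables, on the test function and on their subscripts, but not on $N$. Condition {\bf C1} is assumed in Sections \ref{sec:prelim}--\ref{sec:conclusion}.

\section{Preliminary tools} \label{sec:prelim}

\subsection{Cycles}
A \emph{cycle} $\gamma=(i_1\,\dots\,i_\ell)$ of length $\ell\ge1$ is a sequence of distinct vertices in $\{1,\dots,N\}$, taken up to cyclic rotation. Its \emph{weight} is
$$ t_\gamma:=\begin{cases}y_{i_1i_1},&\ell=1,\\ y_{i_1i_2}y_{i_2i_1}-\rho,&\ell=2,\\ y_{i_1i_2}y_{i_2i_3}\cdots y_{i_\ell i_1},&\ell\ge3.\end{cases} $$
We call the sets $\{i,j\}$, with $i=j$ allowed, \emph{sites}. Entries at different sites are independent. The \emph{support} of $\gamma$ is the set of sites $\{i_1,i_2\},\dots,\{i_\ell,i_1\}$. It determines $\gamma$ up to reversal.

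A \emph{configuration} $\Gamma$ is a set of vertex-disjoint cycles, and its support is the union of their supports. Let $|\Gamma|$ be the number of vertices it covers, and put $t_\Gamma:=\prod_{\gamma\in\Gamma}(-t_\gamma)$. Up to sign, $t_\Gamma$ is a product of independent, centered, square-integrable factors, one for each site of its support. Hence
\begin{equation} \label{eq:orth}
 \E[t_\Gamma t_{\Gamma'}]=\E[t_\Gamma\overline{t_{\Gamma'}}]=0\quad\text{if $\Gamma$ and $\Gamma'$ have different supports.}
\end{equation}

\begin{lemma} \label{lemma:cov}
Let $S$ be a set of $k$ vertices, and sum over the cycles with vertex set $S$. Then $((k-1)!)^{-1/2}\sum_\gamma t_\gamma$ has the covariance matrix prescribed for $Z_k$.
\end{lemma}

\begin{proof}
The cases $k=1,2$ are immediate. Let $k\ge3$. By \eqref{eq:orth}, a cycle $\gamma$ is correlated only with itself and with its reversal $\gamma^{-1}$. If $\gamma$ has $a$ increasing steps, then
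\begin{align*}
 \E t_\gamma^2&=(\E\xi_1^2)^a(\E\xi_2^2)^{k-a}, & \E[t_\gamma t_{\gamma^{-1}}]&=\rho^k,\\
 \E|t_\gamma|^2&=1, & \E[t_\gamma\overline{t_{\gamma^{-1}}}]&=(\E[\xi_1\bar\xi_2])^a(\E[\bar\xi_1\xi_2])^{k-a}.
\end{align*}
Averaging over the $(k-1)!$ cycles gives \eqref{eq:Z}.
\end{proof}

\subsection{An orthogonal expansion}
Define the rescaled Hermite polynomials
$$ h_n(z):=\sum_{0\le j\le n/2}\frac{n!}{2^jj!(n-2j)!}\Big(-\frac\rho N\Big)^jz^{n-2j}, $$
whose generating function is
\begin{equation} \label{eq:gen}
 \sum_{n\ge0}h_n(z)\frac{u^n}{n!}=\exp\Big(zu-\frac{\rho u^2}{2N}\Big).
\end{equation}
For $0\le k\le N$, put
$$ W_{N,k}:=N^{-k/2}\sum_{|\Gamma|=k}t_\Gamma,\qquad H_{N,k}(s):=s^Ne^{-N\rho s^2/2}\,h_{N-k}(\phi(s)). $$
Here $W_{N,0}=1$, and each $H_{N,k}$ is entire.

\begin{lemma} \label{lemma:expansion}
We have
\begin{equation} \label{eq:expansion}
 D_N(s)=\sum_{k=0}^NW_{N,k}H_{N,k}(s).
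\end{equation}
The variables $W_{N,0},\dots,W_{N,N}$ are orthogonal in $L^2$, and
\begin{equation} \label{eq:W}
 \E|W_{N,k}|^2\le\frac{(N)_k}{N^k}\binom{\kappa+k-1}{k}.
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz formula gives
$$ \det(z\mat I-\mat X_N)=\sum_\Gamma z^{N-|\Gamma|}N^{-|\Gamma|/2}\prod_{\gamma\in\Gamma}(-y_\gamma), $$
where $y_\gamma=t_\gamma+\rho$ for cycles of length two and $y_\gamma=t_\gamma$ otherwise. Multiply out the factors $t_\gamma+\rho$. In each resulting term, the cycles that carry a factor $t_\gamma$ form a configuration covering some number $k$ of vertices. The cycles that carry a factor $\rho$ form an arbitrary matching on the other $N-k$ vertices. Each edge of this matching contributes $-\rho/N$ and each unmatched vertex contributes $z$, so the sum over matchings is $h_{N-k}(z)$. Therefore
$$ \det(z\mat I-\mat X_N)=\sum_{k=0}^NW_{N,k}\,h_{N-k}(z), $$
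and \eqref{eq:expansion} follows on taking $z=\phi(s)$.

The support of $\Gamma$ determines $|\Gamma|$, so \eqref{eq:orth} gives orthogonality. If $\Gamma$ has $j(\Gamma)$ cycles of length at least three, then exactly $2^{j(\Gamma)}$ configurations have the same support as $\Gamma$. By \eqref{eq:orth} and the Cauchy--Schwarz inequality,
$$ N^k\,\E|W_{N,k}|^2\le\sum_{|\Gamma|=k}2^{j(\Gamma)}\,\E|t_\Gamma|^2\le\binom Nk\sum_{\pi\in S_k}\kappa^{\operatorname{cyc}(\pi)}, $$
where $\operatorname{cyc}(\pi)$ is the number of cycles of the permutation $\pi$. The last sum equals $\kappa(\kappa+1)\cdots(\kappa+k-1)$, which proves \eqref{eq:W}.
\end{proof}

\section{Finite dimensional distributions} \label{sec:fdd}

Let $G_j:=Z_j/\sqrt j$. Define polynomials $P_k$ in the variables $x=(x_1,x_2,\dots)$ by the formal identity
\begin{equation} \label{eq:P}
 \sum_{k\ge0}P_k(x)s^k=\exp\Big(-\sum_{j\ge1}x_js^j-\frac12\sum_{j\ge1}\E[G_j^2]\,s^{2j}\Big).
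\end{equation}
Only $x_1,\dots,x_k$ appear in $P_k$.

\begin{proposition} \label{prop:fdd}
For each $m$, the vector $(W_{N,k})_{k=1}^m$ converges in distribution to $(P_k(G))_{k=1}^m$.
\end{proposition}

We use two standard facts about Wick products of centered jointly Gaussian variables \cite[Chapter 3]{J}. Both extend by multilinearity to complex-valued variables. First, the expectation of a product of Wick products is a sum over all pairings of the variables in which no pair lies within a single Wick product, and each pairing contributes the product of the expectations of its pairs. Second, $\sum_p{:}V^p{:}/p!=\exp(V-\frac12\E V^2)$. Since the $G_j$ are independent, the second fact gives
\begin{equation} \label{eq:wick}
 P_k(G)=\sum_{p\ge1}\frac{(-1)^p}{p!}\sum_{k_1+\dots+k_p=k}{:}G_{k_1}\cdots G_{k_p}{:}\qquad(k\ge1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:fdd}]
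\emph{Step 1: truncation.} Each site $\{i,j\}$ with $i<j$ carries a copy of the triple $(\xi_1,\xi_2,\chi)$, and each diagonal site carries a copy of $\zeta$. Truncate each of these four variables separately at a level $M$, and subtract its mean. The results are bounded and centered, and they are within $\eps_M$ of the originals in $L^2$, where $\eps_M\to0$ as $M\to\infty$. The algebraic relation between $\chi$ and $\xi_1\xi_2$ is lost, but it plays no role in this proof. Form $t'_\gamma$ and $W'_{N,k}$ from the truncated variables. Define $Z'_k$ by the recipe of Lemma \ref{lemma:cov}, and $G'_k$, $P'_k$ accordingly.

If $|\Gamma|=k$, telescoping and independence give $\|t_\Gamma-t'_\Gamma\|_2\le C_k\eps_M$. These differences are again orthogonal for different supports. There are at most $N^k$ configurations with $|\Gamma|=k$, and at most $2^k$ with a given support. Thus
$$ \sup_N\|W_{N,k}-W'_{N,k}\|_2\le C_k\eps_M . $$
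Also, the covariance matrix of $G'_j$ tends to that of $G_j$ as $M\to\infty$, so the law of $(P'_k(G'))_{k\le m}$ tends to that of $(P_k(G))_{k\le m}$. By \cite[Theorem 3.2]{B}, it suffices to prove the proposition for the truncated variables. We drop the primes.

\emph{Step 2: joint moments.} For $\mat k=(k_1,\dots,k_p)$, define
$$ V_{\mat k}:=N^{-(k_1+\dots+k_p)/2}\sum t_{\gamma_1}\cdots t_{\gamma_p}, $$
where the sum is over ordered tuples of vertex-disjoint cycles of lengths $k_1,\dots,k_p$. We claim that the joint moments of the variables $V_{\mat k}$ and their conjugates converge to those of the Wick products ${:}G_{k_1}\cdots G_{k_p}{:}$ and their conjugates.

Such a moment is $N^{-K/2}$ times a sum of uniformly bounded expectations, indexed by tuples of cycles of total length $K$. A term vanishes unless every site used by one cycle of the tuple is also used by another. In a nonzero term, every vertex that appears therefore lies on at least two cycles, so at most $K/2$ vertices appear. The terms with fewer than $K/2$ vertices contribute $o(1)$.

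In each remaining nonzero term, every vertex lies on exactly two cycles. Consecutive sites of a cycle $\gamma$ share a vertex, so all sites of $\gamma$ are shared with one and the same cycle $\gamma'$. By symmetry, $\gamma$ and $\gamma'$ have equal supports. The cycles thus split into pairs with equal supports, and different pairs are vertex-disjoint. Two cycles from the same factor $V_{\mat k}$ cannot be paired, because they are disjoint.

Fix such a pairing, and let $\ell_1,\ell_2,\dots$ be the lengths of its pairs. The disjoint vertex sets can be chosen in $(1+o(1))\prod_aN^{\ell_a}/\ell_a!$ ways. Given these sets, the expectation factorizes over the pairs. By Lemma \ref{lemma:cov}, a pair of length $\ell$ contributes $(\ell-1)!$ times $\E Z_\ell^2$, $\E|Z_\ell|^2$ or $\E\bar Z_\ell^2$, according to the conjugations present. Since $\sum_a\ell_a=K/2$, the limit is the pairing formula for Wick products of the variables $G_\ell=Z_\ell/\sqrt\ell$. This proves the claim.

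\emph{Step 3: conclusion.} Put $T_N:=(V_{(1)},\dots,V_{(m)})$. By the claim and the method of moments, $T_N$ converges in distribution to the Gaussian vector $(G_1,\dots,G_m)$. For $1\le k\le m$,
$$ W_{N,k}=\sum_{p\ge1}\frac{(-1)^p}{p!}\sum_{k_1+\dots+k_p=k}V_{(k_1,\dots,k_p)} . $$
Hence $\E|W_{N,k}-P_k(T_N)|^2$ is a fixed linear combination of the joint moments in the claim. By \eqref{eq:wick}, it converges to $\E|P_k(G)-P_k(G)|^2=0$. The continuous mapping theorem finishes the proof.
\end{proof}

We also need the limit of the deterministic factors.

\begin{lemma} \label{lemma:Hlimit}
For fixed $k$ and $s\in\D$, we have $H_{N,k}(s)\to s^k(1-\rho s^2)^{-1/2}$.
\end{lemma}

\begin{proof}
Take $z=\phi(s)$ and $u=Nse^{i\theta}$ in \eqref{eq:gen}. Cauchy's formula gives
$$ H_{N,k}(s)=s^k\,\frac{(N-k)!\,e^N}{N^{N-k}}\,\frac1{2\pi}\int_{-\pi}^\pi e^{N\Phi(\theta)+ik\theta}\,d\theta, $$
where $\Phi(\theta):=e^{i\theta}-1-i\theta-\frac12\rho s^2(1-e^{i\theta})^2$. We have
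$$ \Re\Phi(\theta)\le-(1-|s|^2)(1-\cos\theta),\qquad \Phi(\theta)=-\tfrac12(1-\rho s^2)\theta^2+O(|\theta|^3). $$
By Stirling's formula, $(N-k)!\,e^N/N^{N-k}\sim\sqrt{2\pi N}$. Rescale $\theta$ by $N^{-1/2}$ and apply dominated convergence.
\end{proof}

\section{Tightness} \label{sec:tight}

The following estimate is uniform in all parameters. The factor $(N)_k/N^k$ on its left side is exactly the one supplied by \eqref{eq:W}.

\begin{lemma} \label{lemma:Hbound}
For all $|\rho|\le1$, $N\ge1$, $0\le k\le N$ and $s\in\D$,
$$ \frac{(N)_k}{N^k}\,|H_{N,k}(s)|^2\le\frac{e\,|s|^{2k}}{1-|s|^2}. $$
\end{lemma}

\begin{proof}
The modulus $|H_{N,k}(s)|$ is unchanged when $(\rho,s)$ is replaced by $(e^{-2i\beta}\rho,e^{i\beta}s)$, and it is continuous in $(\rho,s)$. So we may assume that $0<\rho\le1$ and $s=re^{i\psi}$ with $0<r<1$. Put $\eta:=\rho r^2$ and $z:=\phi(s)=x+iy$. Then
$$ x=\frac{1+\eta}{r}\cos\psi,\qquad y=-\frac{1-\eta}{r}\sin\psi . $$

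Let $\mathrm{He}_n$ be the monic Hermite polynomials for the standard Gaussian weight. Mehler's formula states that, for complex $u,v,\omega$ with $|\omega|<1$,
$$ \sum_{n\ge0}\frac{\omega^n}{n!}\mathrm{He}_n(u)\mathrm{He}_n(v)=\frac1{\sqrt{1-\omega^2}}\exp\Big(\frac{2\omega uv-\omega^2(u^2+v^2)}{2(1-\omega^2)}\Big). $$
Since $h_n(z)=(\rho/N)^{n/2}\,\mathrm{He}_n(z\sqrt{N/\rho})$, it follows that, for $|t|<1$,
\begin{equation} \label{eq:mehler}
 \sum_{n\ge0}\frac{(Nt)^n}{n!}|h_n(z)|^2=\frac{e^{N\Psi(t)}}{\sqrt{1-\rho^2t^2}},\qquad \Psi(t):=\frac{tx^2}{1+\rho t}+\frac{ty^2}{1-\rho t}.
\end{equation}
Note that $\Psi(r^2)=1+\eta\cos2\psi=1+\Re(\rho s^2)$. For $t=r^2e^{i\theta}$, a direct computation gives
$$ \frac{r^2}{1\pm\eta}-\Re\frac t{1\pm\rho t}=\frac{r^2(1\mp\eta)(1-\cos\theta)}{(1\pm\eta)\,|1\pm\rho t|^2}. $$
Therefore, for $|\theta|\le\pi$,
$$ \Psi(r^2)-\Re\Psi(t)=(1-\eta^2)(1-\cos\theta)\Big(\frac{\cos^2\psi}{|1+\rho t|^2}+\frac{\sin^2\psi}{|1-\rho t|^2}\Big)\ge\frac{(1-\eta)\theta^2}{\pi^2}, $$
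where we used $|1\pm\rho t|\le1+\eta\le2$ and $1-\cos\theta\ge2\theta^2/\pi^2$.

Now extract the $n$-th coefficient of \eqref{eq:mehler} by integrating over $|t|=r^2$. Since $|1-\rho^2t^2|\ge1-\eta$ on this circle,
$$ \frac{(Nr^2)^n}{n!}|h_n(z)|^2\le\frac{e^N|e^{N\rho s^2}|}{2\pi\sqrt{1-\eta}}\int_\R e^{-N(1-\eta)\theta^2/\pi^2}d\theta\le\frac{e^N|e^{N\rho s^2}|}{\sqrt N\,(1-\eta)} . $$
Taking $n=N-k$, we conclude that
$$ \frac{(N)_k}{N^k}|H_{N,k}(s)|^2=\frac{N!}{N^N}\,r^{2k}\,|e^{-N\rho s^2}|\,\frac{(Nr^2)^n}{n!}|h_n(z)|^2\le\frac{N!\,e^N}{N^{N+1/2}}\cdot\frac{r^{2k}}{1-\eta}. $$
The lemma follows because $N!\le e\,N^{N+1/2}e^{-N}$ and $\eta\le r^2$.
\end{proof}

\section{Concluding the proof of Theorem \ref{thm:char}} \label{sec:conclusion}

Let $R_{N,m}$ be the sum of the terms with $k\ge m$ in \eqref{eq:expansion}. Lemmas \ref{lemma:expansion} and \ref{lemma:Hbound} give
\begin{equation} \label{eq:R}
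 \E|R_{N,m}(s)|^2\le\frac e{1-|s|^2}\sum_{k\ge m}\binom{\kappa+k-1}k|s|^{2k}.
\end{equation}
For $m=0$ the sum is $(1-|s|^2)^{-\kappa}$, which proves (i).

Fix $r<1$. Cauchy's formula bounds $\sup_{|s|\le r}|R_{N,m}(s)|^2$ by $C_r$ times the mean of $|R_{N,m}|^2$ over the circle of radius $(1+r)/2$. By \eqref{eq:R},
\begin{equation} \label{eq:Rsup}
 \lim_{m\to\infty}\sup_N\E\sup_{|s|\le r}|R_{N,m}(s)|^2=0 .
\end{equation}
For fixed $k$, Lemma \ref{lemma:Hbound} and Vitali's theorem show that the convergence in Lemma \ref{lemma:Hlimit} is locally uniform. So by Proposition \ref{prop:fdd}, for fixed $m$, the function $D_N-R_{N,m}$ converges in distribution in $H(\D)$ to
$$ (1-\rho s^2)^{-1/2}\sum_{k<m}P_k(G)s^k . $$
The two series in the exponent of \eqref{eq:P}, with $x=G$, almost surely converge in $\D$. As $m\to\infty$, the last display therefore converges almost surely in $H(\D)$ to
$$ \exp\Big(\sum_{j\ge1}\frac{\rho^j}{2j}s^{2j}-\sum_{j\ge1}\frac{Z_j}{\sqrt j}s^j-\sum_{j\ge1}\frac{\E Z_j^2}{2j}s^{2j}\Big)=D(s). $$
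Together with \eqref{eq:Rsup} and \cite[Theorem 3.2]{B}, this proves (ii).

Finally, the functions with no zero in $|s|\le r$ form an open subset of $H(\D)$, and $D$ belongs to it almost surely. By (ii), $D_N$ belongs to it with probability tending to one. By \eqref{eq:dist}, an eigenvalue at distance at least $\delta$ from $\Ell$ gives a zero of $D_N$ in $|s|\le2/(2+\delta)$. This proves (iii). \qed

\appendix

\section{Proof of Proposition \ref{prop:sharp}} \label{sec:sharp}

\subsection{Necessity of the moment conditions}
We recall a classical argument. Let $V,V',V_1,V_2,\dots$ be iid real variables with characteristic function $\varphi$. Suppose that $n^{-1/2}\sum_{i\le n}V_i$, suitably centered, is tight along a subsequence. Then there is $t>0$ with $|\varphi(t/\sqrt n)|^{2n}\ge1/2$ along that subsequence, so
$$ n\,\E\big[1-\cos\big(t(V-V')/\sqrt n\big)\big]\le\log2 . $$
Fatou's lemma gives $\E(V-V')^2<\infty$, and hence $\E V^2<\infty$. For complex variables, apply this to the real and imaginary parts.

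Since $\tr\mat X_N=N^{-1/2}\sum_iy_{ii}$, we obtain $\E|\zeta|^2<\infty$. Next,
$$ \tr\mat X_N^2=\frac1N\sum_iy_{ii}^2+\frac2N\sum_{i<j}y_{ij}y_{ji}. $$
The first term is tight by the law of large numbers. The same argument with $n=\binom N2$ now gives $\E|\xi_1\xi_2|^2<\infty$. This proves (i).

\subsection{Non-harmonic test functions}
Fix a real $f\in C_c^\infty(\C)$ with $f(z)=|z|^2$ for $|z|\le2$. Let $\mathcal M$ be the set of symmetric laws $\nu$ on $\R$ with finite $q$-th moment and variance $v(\nu)\le4$. It is complete in the Wasserstein metric of order $q$. Write $\Prob_\nu$ for the law of a matrix $\mat Y_N$ with iid entries of law $\nu$, and put $S_N:=\tr f(\mat X_N)$.

The circular law \cite{TV} states that, for iid entries with mean zero and unit variance, the empirical eigenvalue distribution of $\mat X_N$ converges almost surely to $\mu_0$. By scaling,
\begin{equation} \label{eq:lln}
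 S_N/N\longrightarrow v(\nu)/2\quad\text{in $\Prob_\nu$-probability}.
\end{equation}

Suppose that, for every $\nu\in\mathcal M$, the sequence $S_N$ is tight after some centering. Then $\mathcal M$ is the union over $K\in\mathbb N$ of the sets
$$ \mathcal M_K:=\big\{\nu\in\mathcal M:\ \text{for every $N$ there is $c\in\R$ with }\Prob_\nu(|S_N-c|\le K)\ge3/4\big\}. $$
These sets are closed by the portmanteau theorem, because $S_N$ is a bounded continuous function of the entries. By Baire's theorem, some $\mathcal M_K$ contains a ball of $\mathcal M$. By density, we may assume that its center $\nu_0$ has compact support and $v(\nu_0)<4$.

For small $\eps>0$ and large $L$, put $p_0:=\eps L^{-q}$ and
$$ \nu_p:=(1-p)\nu_0+\frac p2(\delta_L+\delta_{-L}),\qquad p_0\le p\le2p_0 . $$
The distance from $\nu_p$ to $\nu_0$ is at most $2(2\eps)^{1/q}$, and $v(\nu_p)\le v(\nu_0)+2\eps$. So we may fix $\eps$ such that all these laws lie in $\mathcal M_K$ for all large $L$. Let $c_N(p)$ be centerings as in the definition of $\mathcal M_K$.

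For $p,p'\in[p_0,2p_0]$, the relative entropy of Bernoulli laws with parameters $p$ and $p'$ is at most $2(p-p')^2/p_0$. By Pinsker's inequality, the total variation distance between $\Prob_{\nu_p}$ and $\Prob_{\nu_{p'}}$ is at most $N|p-p'|/\sqrt{p_0}$. If $|p-p'|\le\sqrt{p_0}/(4N)$, the events $\{|S_N-c_N(p)|\le K\}$ and $\{|S_N-c_N(p')|\le K\}$ thus have $\Prob_{\nu_p}$-probabilities at least $3/4$ and $1/2$. They intersect, so $|c_N(p)-c_N(p')|\le2K$. Moving from $p_0$ to $2p_0$ in such steps, we obtain
$$ |c_N(2p_0)-c_N(p_0)|\le2K\big(4N\sqrt{p_0}+1\big). $$
Divide by $N$ and use \eqref{eq:lln}. This gives $\frac12p_0(L^2-v(\nu_0))\le8K\sqrt{p_0}$, that is,
$$ \sqrt\eps\,L^{-q/2}\big(L^2-v(\nu_0)\big)\le16K . $$
Since $q<4$, this fails for large $L$.

Hence there is $\nu\in\mathcal M$ for which no centering makes $S_N$ tight. Necessarily $v(\nu)>0$. Rescaling $\nu$ to unit variance, and $f$ accordingly, proves (ii).

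\subsection{Lipschitz test functions}
Let $f(z):=\min\{(|z|^2-1)_+,1\}$. For the complex Ginibre ensemble, Kostlan \cite{K} showed that the collection $\{N|\lambda_i|^2\}$ is distributed as a collection of independent Gamma variables with shape parameters $1,\dots,N$. By the central limit theorem, each of those with shape at least $N-\sqrt N$ exceeds $N+\sqrt N$ with probability at least $2c$, for some constant $c>0$ and all large $N$. Thus, with probability tending to one, at least $c\sqrt N$ eigenvalues satisfy $f(\lambda_i)\ge N^{-1/2}$. Since $f\ge0$ and $\int f\,d\mu_0=0$, on this event $L_N(f)\ge c$. This proves (iii). \qed

\end{document}
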